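\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\title{On fibrations of manifolds over arbitrary base spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

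\begin{abstract}
We study Serre fibrations whose total space is a topological manifold, with no local hypothesis on the base. If $p:M\to X$ is a Serre fibration from a connected $n$-manifold onto a Hausdorff space, then, for some $k$, every fiber is an ENR homology $k$-manifold and $X$, with the quotient topology, is an $LC^\infty$ homology $(n-k)$-manifold. This removes the local contractibility hypothesis from Raymond's 1965 theorem on fiberings of manifolds and extends the free case of the Hilbert--Smith theorem from group actions to fibrations. In particular, a quotient map from a manifold onto a Hausdorff space along which all paths lift uniquely is a covering projection. When the total space is an arbitrary Euclidean neighborhood retract, we show that the base is locally the quotient of an $LC^\infty$ space by a free action of a totally disconnected, locally compact group, namely a topologized fundamental group.
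\end{abstract}

\maketitle

\section{Introduction}

Covering projections and fiber bundles are defined by their local form, whereas fibrations are defined by what can be lifted. A basic question is how much local structure can be recovered from lifting alone. Brazas and Mitra \cite{BM} consider this question for maps with the \emph{path-covering property}, meaning that every path has exactly one lift at each point over its initial point. They organize these maps into a hierarchy that includes the Hurewicz and Serre fibrations with totally path-disconnected fibers. They also observe that a positive solution of a problem of Dydak would force every such map between manifolds to be a covering projection. Brazas, Conner, Fabel, and Kent \cite{BCFK} later gave that solution. In this paper, we keep the hypothesis that the total space is a manifold and give up both the uniqueness of lifts and all local hypotheses on the base.

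The earlier structure theorems assume from the outset that the base is tame. The covering theorem of \cite{BCFK} requires it to be semilocally simply connected. Raymond \cite{Raymond} proved that the base and fibers of a Hurewicz fibration of an ANR generalized manifold are generalized manifolds, provided the base is weakly locally contractible; see \cite{Kim} for Serre fibrations under a hypothesis of the same kind and \cite{LN} for an application in metric geometry. Similarly, Yagasaki \cite{Yagasaki} showed that the base of a proper shape fibration of an ANR is an ANR provided it is semilocally contractible.

There is a good reason for these hypotheses. If the group of $\ell$-adic integers acted freely on a manifold, the orbit map would be an inverse limit of finite covering projections, and hence a fibration with Cantor set fibers. A theorem with no hypothesis on the base must therefore contain the free case of the Hilbert--Smith conjecture. That conjecture was proved in dimension three by Pardon \cite{Pardon} and in all dimensions in a recent preprint of OpenAI \cite{OpenAI}. However, a fibration does not come with a group action, and its fibers could a priori fail to be locally connected in any degree. Our main result is that they never do.

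\begin{theorem}\label{main}
Let $p:M\to X$ be a Serre fibration from a connected $n$-manifold onto a Hausdorff space. There is an integer $0\leq k\leq n$ such that
\begin{enumerate}
\item every fiber of $p$ is an ENR homology $k$-manifold,
\item with the quotient topology, $X$ is an $LC^\infty$ homology $(n-k)$-manifold.
\end{enumerate}
\end{theorem}

Manifolds are Hausdorff, second countable, and without boundary, and $p$ need not be proper. The quotient topology is the given topology whenever $M$ is compact or $X$ is first countable and locally path connected (Lemma \ref{open}). For maps with unique lifts, Theorem \ref{main} collapses the hierarchy of \cite{BM}.

\begin{theorem}\label{covering}
A quotient map with the path-covering property from a connected manifold onto a Hausdorff space is a covering projection.
\end{theorem}

In Sections \ref{secENR}--\ref{sechigher}, the total space is only a Euclidean neighborhood retract (ENR). We prove that all wildness of the base is then carried by a group. Here $\pi_1(U)$ and the space $\wt U$ of path-homotopy classes of based paths have their quotient topologies, as in \cite{BM}.

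\begin{theorem}\label{structure}
Let $p:E\to X$ be a Serre fibration and a quotient map from a connected ENR of dimension $n$ onto a Hausdorff space.
\begin{enumerate}
\item Every point of $X$ has arbitrarily small connected open neighborhoods $U$ such that $\pi_1(U)$ is a totally disconnected, locally compact group and $\wt U$ is a locally compact $LC^\infty$ space with $\dim_\Z\wt U\leq n$. The group acts freely and continuously on $\wt U$ with orbit space $U$.
\item If some fiber has only countably many path components, then every fiber is an ENR, $X$ is $LC^\infty$, and $\dim_\Z X\leq n$.
\end{enumerate}
\end{theorem}

The proof views a small piece of a fiber as the loop space of a small piece of the base. In Section \ref{secpi1}, we multiply homology classes in these loop spaces and use $\dim E<\infty$ to obtain local acyclicity over each prime field, from which we construct the group. Acyclicity over fields does not suffice for integral local connectivity. In Section \ref{sechigher}, we close this gap by adapting to inverse sequences Serre's argument that a space and its loop space cannot both have bounded, nontrivial homology \cite{Serre51}.

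In Section \ref{secproduct}, we compare a fibration locally with a product. In Section \ref{secsignature}, we show that the group in Theorem \ref{structure} is discrete when $E$ is a manifold. The group acts on $\wt U$, which need not be a manifold and is not known to have finite covering dimension, so the theorem of \cite{OpenAI} does not apply. We use no result of that paper, but we do borrow its strategy: use a signature invariant of maps to an odd sphere, and concentrate such a map in an evenly covered set. In place of its Witt groups of sheaves, we use Novikov's codimension one signature \cite{Novikov} twisted by a flat bundle, a device introduced by Gromov \cite{Gromov} to prove the topological invariance of rational Pontryagin classes. Section \ref{secdiagram} collects the implications in a diagram and records the question we leave open, namely whether $X$ has finite covering dimension.

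\section{Notation and Preliminaries}

\subsection{Spaces and cohomology}

We write $I=[0,1]$, and $P(U,b)$ and $\Omega(U,b)$ for the spaces of paths and loops in $U$ starting at $b$. A space is $LC^m$ if every neighborhood of a point contains a smaller one in which all spheres of dimension at most $m$ are null-homotopic in the larger. It is $LC^\infty$ if it is $LC^m$ for each $m$. A locally compact, separable metrizable space is an ENR if and only if it is finite dimensional and $LC^\infty$ \cite[Chapter V]{Hu}.

Homology is singular. Cohomology is sheaf cohomology, except on path spaces, where it is singular. Our reference is \cite{Bredon}. Let $R$ be $\Z$ or a field. The two cohomology theories with coefficients in $R$ agree on metrizable spaces that are locally connected in all degrees for singular homology over $R$ \cite[III.1]{Bredon}. For a locally compact, separable metrizable space $Y$, the inequality $\dim_RY\leq n$ means that $H^{n+1}_c(O;R)=0$ for all open $O\subseteq Y$. It is a local condition, and it implies $H^i(O;R)=0$ for $i>n$ \cite[II.16]{Bredon}.

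By a \emph{homology $d$-manifold} we mean a locally compact, separable metrizable, $LC^\infty$ space $Y$ with $\dim_\Z Y<\infty$ and $H_*(Y,Y\setminus y)\cong H_*(\R^d,\R^d\setminus0)$ for all $y$. Such a space is locally orientable and satisfies Poincar\'e duality with locally constant coefficients \cite[V.9, V.12, V.16]{Bredon}.

The following standard fact follows by induction from the truncation triangles.

\begin{lemma}\label{ghost}
In the derived category of sheaves on a space, consider complexes whose cohomology sheaves lie in a fixed interval of $N$ degrees. A composite of $N$ morphisms between such complexes, each of which is zero on cohomology sheaves, is zero.
\end{lemma}

\subsection{Towers}

A \emph{tower} is an inverse sequence of groups $A=(A_j)$. It is \emph{null} if for each $j$ some bonding map $A_{j'}\to A_j$ is trivial. It is \emph{Mittag-Leffler} (ML) if for each $j$ the images of the maps $A_{j'}\to A_j$ stabilize. Null towers of abelian groups form a Serre class, so we may argue with spectral sequences modulo null towers. A map with null kernel and cokernel is a \emph{pro-isomorphism}. The ML property passes to quotients and to pro-isomorphic towers, and an ML tower with trivial inverse limit is null.

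\begin{lemma}\label{complete}
Let $(U_j)$ be a nested neighborhood basis at a point $b$. Then $\varprojlim\pi_k(U_j,b)$ is trivial for $k\geq1$, and $\varprojlim^1\pi_k(U_j,b)=0$ for $k\geq2$. In particular, every ML tower of subgroups of $(\pi_k(U_j,b))$ is null.
\end{lemma}

\begin{proof}
Given a compatible sequence $(a_j)$, choose representatives and homotopies in $U_j$ from $a_j$ to $a_{j+1}$. Running these homotopies one after another, starting with the $j$-th, contracts $a_j$ in $U_j$. Given an arbitrary sequence $(a_j)$, the infinite concatenations $s_j=a_ja_{j+1}\cdots$ of representatives satisfy $s_j-s_{j+1}=a_j$ in $\pi_k(U_j,b)$.
\end{proof}

\subsection{Topologized fundamental groups}

For a path-connected space $U$, let $\wt U$ and $\pi_1(U,b)$ be the quotient spaces of $P(U,b)$ and $\Omega(U,b)$ by path-homotopy. We use the following result of Brazas and Mitra.

\begin{theorem}[{\cite[Theorems 1.1 and 6.11]{BM}}]\label{BMthm}
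If $U$ is Hausdorff and $\pi_1(U,b)$ is totally path disconnected, then $\wt U$ is simply connected and the endpoint map $\wt U\to U$ is a Serre fibration with the path-covering property.
\end{theorem}

If $U$ is Polish, a subgroup of $\pi_1(U,b)$ is called \emph{analytic} if its preimage in $\Omega(U,b)$ is an analytic set. The next lemma belongs to a line of Baire category arguments due to Shelah \cite{Shelah}, Pawlikowski \cite{Pawlikowski}, and Corson \cite{Corson}. We include a proof because our subgroups need not be normal.

\begin{lemma}\label{baire}
Let $U$ be Polish and let $H\leq\pi_1(U,b)$ be an analytic subgroup of countable index. Then $H$ contains the classes of all loops in some neighborhood of $b$.
\end{lemma}

\begin{proof}
Otherwise, there are loops $\alpha_i$ converging to the constant loop with $[\alpha_i]\notin H$. Let $\cW_k$ be the free monoid on letters $\alpha_1,\dots,\alpha_k$, and let $\cW=\varprojlim\cW_k$, where the bonding maps delete letters. An element $w$ of the Polish monoid $\cW$ is a linearly ordered word in which each $\alpha_i$ occurs a finite number $N_i$ of times. Traverse the occurrences in order, allotting time $2^{-i}/N_i$ to each occurrence of $\alpha_i$, and then rest at $b$. This defines a continuous map $\cW\to\Omega(U,b)$ and a homomorphism $w\mapsto[w]$ to $\pi_1(U,b)$.

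For $u\in\cW_k$, let $\cO_u\subseteq\cW$ be its preimage. Since words can be cut, $\cO_u\cO_v=\cO_{uv}$ and $\cO_u\alpha_i\cO_v=\cO_{u\alpha_iv}$ for $u,v\in\cW_k$ and $k\geq i$. Hence the maps $(w,w')\mapsto ww'$ and $(w,w')\mapsto w\alpha_iw'$ are continuous and open, and they pull comeager sets back to comeager sets.

The preimages in $\cW$ of the right cosets of $H$ are analytic and so have the Baire property \cite{Kechris}. One of them is therefore comeager in some $\cO_u$, $u\in\cW_k$. Let $\cW'$ be the open submonoid of words omitting $\alpha_1,\dots,\alpha_k$. The Kuratowski--Ulam theorem, applied to $\cW'\times\cO_u\to\cO_u$, shows that $[w]$ lies in a single coset $Hg$ for comeager many $w\in\cW'$. For a generic pair in $\cW'$, the classes $[w]$, $[w']$, and $[ww']$ all lie in $Hg$, so $Hg=H$. Now fix $i>k$. For a generic pair, $[w]$, $[w']$, and $[w\alpha_iw']$ lie in $H$. Thus $[\alpha_i]\in H$, a contradiction.
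\end{proof}

\section{Serre fibrations with ENR total space}\label{secENR}

\begin{lemma}\label{open}
Let $p:E\to X$ be a Serre fibration from a connected ENR onto a Hausdorff space. Then $p$ remains a Serre fibration when $X$ is given the quotient topology. If $p$ is a quotient map, or if $X$ is first countable and locally path connected, then $p$ is open and $X$ is locally compact, locally path connected, separable, and metrizable.
\end{lemma}

\begin{proof}
The first claim holds because the quotient topology is finer than the given one. In a connected, locally path-connected, first countable space, every convergent sequence $y_i\to y$ has the form $\beta(1/i)\to\beta(0)$ for a path $\beta$. Let $V\subseteq E$ be open, $v\in V$, and $e_i\to e$ with $p(e)=p(v)$. Projecting such a path and lifting it at $v$ shows that $p(e_i)\in p(V)$ for large $i$. Thus $p^{-1}p(V)$ is open, and $p$ is open if it is quotient. In the other case, apply the same argument to a sequence $x_i\to p(v)$ in $X$. The listed properties hold for any Hausdorff open image of an ENR.
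\end{proof}

\begin{definition}
A map $p:E\to X$ is \emph{admissible} if it is a Serre fibration and a quotient map from a connected ENR onto a Hausdorff space.
\end{definition}

Through Section \ref{secproduct}, $p:E\to X$ is admissible, $n=\dim E$, $e\in E$ is an arbitrary point, and $b=p(e)$. Embed $E$ as a retract of an open subset of a Euclidean space. For nearby $y,z\in E$, let $\gamma_{y,z}$ be the image of the segment from $y$ to $z$ under the retraction. For $V\subseteq E$, $A\subseteq X$, and a neighborhood $U$ of $b$, put
\[
V_A=V\cap p^{-1}(A),\qquad \Pi(U,A)=\{\alpha\in P(U,b)\mid\alpha(1)\in A\}.
\]
We abbreviate $V_{\{x\}}$ to $V_x$. The letters $U$ and $B$, with or without decorations, denote connected open neighborhoods of $b$ unless we say otherwise.

\begin{lemma}\label{small}
For each neighborhood $V$ of $e$ and each $m$, there are neighborhoods $V'$ of $e$ and $U'$ of $b$ with the following property. If $(Z,Z_0)$ is a CW pair of dimension at most $m$ and $h:Z\times I\to U'$ is a map, then every lift of $h$ over $Z\times0\cup Z_0\times I$ with values in $V'$ extends to a lift of $h$ with values in $V$.
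\end{lemma}

\begin{proof}
By induction over skeleta and the usual homeomorphism of pairs, it suffices to treat $(Z,Z_0)=(I^m,\emptyset)$ with $m\geq1$. Suppose there are lifting problems $f_i:I^m\to E$, $h_i:I^m\times I\to X$ whose images converge to $e$ and $b$ and which have no solution in $V$. By local contractibility, $f_i$ extends to a larger cube $J$ so that $f_i(\partial J)=e$ and the images still converge to $e$. Extend $h_i$ using a retraction of $J\times I$ onto $J\times0\cup I^m\times I$ that sends $\partial J\times I$ to $\partial J\times0$.

Place disjoint copies $J_i$ of $J$ in $I^m$, converging to a point $z$ outside all of them. Let $f$ be $f_i$ on $J_i$ and $e$ elsewhere. On $J_i$, let $h$ perform $h_i$ during $[0,1/i]$ and then remain stationary; elsewhere let $h=b$. Both maps are continuous, so $h$ has a lift starting at $f$. By continuity at $(z,0)$, this lift maps $J_i\times[0,1/i]$ into $V$ for large $i$, a contradiction.
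\end{proof}

In the next lemma, a dashed arrow denotes a map defined on the $m$-skeleton of the realization of the singular complex of its source. Path spaces lie over $X$ by endpoint evaluation.

\begin{lemma}\label{interleave}
For each $m$, there are nested open neighborhood bases $(V_j)$ at $e$ and $(U_j)$ at $b$, and based maps over $X$
\[
\omega:V_j\to P(U_j,b),\qquad\lambda:P(U_{j+1},b)\dashrightarrow V_j,
\]
such that $\omega\lambda:P(U_{j+1},b)\dashrightarrow P(U_j,b)$ and $\lambda\omega:V_{j+1}\dashrightarrow V_{j-1}$ are based homotopic over $X$ to the inclusions. We may assume that $V_{j+1}$ has compact closure in $V_j$.
\end{lemma}

\begin{proof}
Choose $U_1,V_1,U_2,V_2,\dots$ in turn, each small enough for the constructions below. Set $\omega(z)=p\circ\gamma_{e,z}$. Use Lemma \ref{small} to lift the homotopy $(\alpha,t)\mapsto\alpha(t)$ into $V_j$, starting from the constant map at $e$ and lifting the constant path to the constant path. Let $\lambda(\alpha)$ be the endpoint of the resulting path $\wt\alpha$. The retracted linear homotopy from $\wt\alpha$ to $\gamma_{e,\lambda(\alpha)}$ projects to the first required homotopy. The paths $\gamma_{e,z}$ and $\wt{\omega(z)}$ are two families of lifts of the same paths, all starting at $e$. Lemma \ref{small} in dimension $m+1$ joins them through such lifts in $V_{j-1}$. Taking endpoints gives the second homotopy.
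\end{proof}

Since everything is over $X$, the lemma restricts to the spaces $(V_j)_A$ and $\Pi(U_j,A)$ for every subset $A$, with indices that do not depend on $A$.

\begin{corollary}\label{finiteness}
Homology has coefficients in a prime field.
\begin{enumerate}
\item For $B\subseteq U$, the space $\Pi(U,B)$ has countably many path components and countable homotopy and homology groups.
\item Every $U$ contains a $U'$ such that every $B\subseteq U'$ contains a $B'$ for which the image of $\pi_1\Pi(U',B')\to\pi_1\Pi(U,B)$ lies in a finitely generated subgroup.
\item If $i>n$, every $U$ contains a $U'$ such that $H_i\Pi(U',B)\to H_i\Pi(U,B)$ is zero for all $B\subseteq U'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The space $\Pi(U,B)$ is the homotopy fiber of $B\to U$. Since $p$ is a Serre fibration, it is weakly equivalent to the homotopy fiber of $p^{-1}(B)\to p^{-1}(U)$, a map between spaces with the homotopy type of countable complexes.

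(2) Take $U_j\subseteq U$, $U'=U_{j+2}$, and $\overline{B'}\subseteq B$. The homomorphism factors through the one induced by $(V_{j+1})_{B'}\subseteq(V_j)_B$. This is the inclusion of a relatively compact subset of an ENR, so it factors through a finite polyhedron.

(3) For suitable $U'$, the homomorphism factors through $H_i((V_j)_B)=0$.
\end{proof}

\section{Local fundamental groups of the base}\label{secpi1}

In this section, homology has coefficients in a prime field $\F$.

\begin{lemma}\label{survive}
Let $\cE^m\to\cdots\to\cE^0$ be maps of Serre fibrations over a path-connected space $Z$, each of which is zero on the homology of the fibers in degrees $i$ with $t<i<t+m$. Let $z\in H_m(Z)$, and let $a$ be a $\pi_1(Z)$-invariant class of degree $t$ in the fiber of $\cE^m$. Then the image of $z\otimes a$ in the term $E^2_{m,t}$ of the Serre spectral sequence of $\cE^0$ is a permanent cycle.
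\end{lemma}

\begin{proof}
Only the differentials $d^r$ with $2\leq r\leq m$ can be nonzero. The target of $d^r$ lies in row $t+r-1$, on which each of the maps is zero. By naturality, each map therefore carries a class surviving to $E^r$ to one surviving to $E^{r+1}$.
\end{proof}

\begin{proposition}\label{acyclic}
The following holds for every $i\geq1$.
\begin{itemize}
\item[$(*_i)$] Every $U$ contains a $U'$ such that every $B\subseteq U'$ contains a $B'$ for which $H_i\Pi(U',B')\to H_i\Pi(U,B)$ is zero.
\end{itemize}
\end{proposition}

\begin{proof}
By Corollary \ref{finiteness}, $(*_i)$ holds for $i>n$. Suppose $t\geq1$ is the largest degree in which it fails. Then there is a $U$ with this property: every $U'\subseteq U$ contains a $B$ such that $H_t\Pi(U',B')\to H_t\Pi(U,B)$ is nonzero for all $B'\subseteq B$. Call such a $B$ a \emph{witness} for $U'$. We will multiply two classes of degree $t$ and contradict $(*_{2t})$.

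Let $U'\subseteq U$ be given by $(*_{2t})$ and let $B_1$ be a witness for $U'$. Choose $B_1=U^0\supseteq U^1\supseteq\cdots\supseteq U^t$, each obtained from its predecessor by $(*_i)$ for all $t<i<2t$. Let $B_2$ be a witness for $U^t$. We can then choose $B_2\supseteq B^0\supseteq\cdots\supseteq B^t$ so that
\begin{equation}\label{dies}
H_{2t}\Pi(U',B^0)\to H_{2t}\Pi(U,B_2)\quad\text{is zero}
\end{equation}
and so that each $H_i\Pi(U^s,B^s)\to H_i\Pi(U^{s-1},B^{s-1})$ is zero for $t<i<2t$.

Choose $a_2\in H_t\Pi(U^t,B^t)$ and $u_2\in H^t\Pi(U,B_2)$ with $u_2(a_2)\neq0$. The group $\pi_1(U^t,b)$ acts by concatenation on the countable group $H_t\Pi(U^t,B^t)$. The stabilizer of $a_2$ is analytic, since a loop lies in it exactly when there exists a finite singular chain, in a Polish space, with a boundary prescribed continuously by the loop. By Lemma \ref{baire}, there is a $B_*\subseteq B^t$ all of whose loops fix $a_2$.

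Next choose $a_1\in H_t\Pi(U',B_*)$ and $u_1\in H^t\Pi(U,B_1)$ with $u_1(a_1)\neq0$. We may assume that $a_1$ is carried by one path component. After translating both classes by an element of $\pi_1(U',b)$, we may assume this is the component $Z$ of the constant path.

Let $\cE^s$ be the space of pairs $(\alpha,\beta)$, where $\alpha\in Z$ and $\beta$ is a path in $U^s$ from $\alpha(1)$ to $B^s$. The projection $\pi:\cE^s\to Z$ is a fibration with fiber $\Pi(U^s,B^s)$, and its monodromy factors through $\pi_1(B_*,b)$. By Lemma \ref{survive}, the image of $a_1\otimes a_2$ is represented by a class $c\in H_{2t}(\cE^0)$ of filtration $t$.

Let $\mu:\cE^0\to\Pi(U',B^0)$ be concatenation. Since $U^0=B_1$, the maps $\mu$ and $\pi$ are homotopic in $\Pi(U,B_1)$, so $\mu^*u_1=\pi^*u_1$. On the fiber over the constant path, $\mu^*u_2$ restricts to $u_2$. The multiplicative structure of the spectral sequence gives
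\[
\la u_1\cup u_2,\mu_*c\ra=\la\pi^*u_1\cup\mu^*u_2,c\ra=\pm u_1(a_1)u_2(a_2)\neq0.
\]
Both $u_1$ and $u_2$ are defined on $\Pi(U,B_2)$, so this contradicts \eqref{dies}.
\end{proof}

For $B\subseteq U$, let $N(U,B)$ be the kernel of $\pi_1(B,b)\to\pi_1(U,b)$. It is the image of $\pi_1\Pi(U,B)$ under endpoint evaluation, and so it is countable. Call $U$ \emph{good at $b$} if the groups $N(U,B)$ form a null tower as $B$ shrinks to $b$. A neighborhood contained in a good one is good.

\begin{lemma}\label{good}
Good neighborhoods of $b$ exist. If $U$ is good, then the images $G_B$ of the groups $\pi_1(B,b)$ in $\pi_1(U,b)$ have trivial intersection.
\end{lemma}

\begin{proof}
Choose $U^0\supseteq U^1\supseteq U^2$ by two applications of Corollary \ref{finiteness}(2), and then $U^3\subseteq U^2$ by $(*_1)$ over $\Q$. Fix $B\subseteq U^3$. For $B'\subseteq B$, write $\overline N(U^s,B')$ for the image of $N(U^s,B')$ in $\pi_1(B,b)$.

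For some $B^1$, the group $\overline N(U^1,B^1)$ lies in a finitely generated subgroup $\Gamma$ of the countable normal subgroup $N(U^0,B)$. The centralizer of $\Gamma$ in $\pi_1(B,b)$ has countable index, and it is analytic because it is defined by the existence of finitely many homotopies. By Lemma \ref{baire}, we may shrink $B^1$ so that its loops centralize $\Gamma$. Then $\overline N(U^1,B^1)$ is abelian.

For some $B^2\subseteq B^1$, the group $\overline N(U^2,B^2)$ lies in a finitely generated subgroup of $\overline N(U^1,B^1)$, and so it is finitely generated and abelian. For some $B^3\subseteq B^2$, the map $\Pi(U^3,B^3)\to\Pi(U^2,B^2)$ is zero on rational $H_1$. Hence $\overline N(U^3,B^3)$ is a torsion subgroup of $\overline N(U^2,B^2)$ and is finite. As $B$ was arbitrary, the tower $N(U^3,B)$ is ML. It is null by Lemma \ref{complete}.

If $U$ is good, the surjections $\pi_1(B,b)\to G_B$ form a pro-isomorphism. Therefore $\bigcap_BG_B\cong\varprojlim\pi_1(B,b)=1$.
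\end{proof}

\begin{theorem}\label{localgroup}
Let $U$ be good at $b$, and put $G=\pi_1(U,b)$ and $T=\wt U$.
\begin{enumerate}
\item $G$ is a second countable, totally disconnected, locally compact group acting freely and continuously on $T$ with orbit space $U$.
\item If $W$ is the universal covering space of the component of $e$ in $p^{-1}(U)$, then $p$ induces an admissible map $q:W\to T$.
\item $T$ is simply connected and $LC^1$.
\item If $G$ is discrete, then $X$ is $LC^1$ at $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\alpha\in P(U,b)$ and a connected open set $O\subseteq U$ containing $\alpha(1)$, let $\la\alpha,O\ra$ be the set of classes $[\alpha\cdot\delta]$ with $\delta$ a path in $O$, as in \cite{FZ}. For fixed $O$, two such sets are equal or disjoint. We first show that they are open in $T$.

Let $H\leq G$ be the image of $\pi_1(O,\alpha(1))$, transported along $\alpha$. It is analytic, and it has countable index by Corollary \ref{finiteness}(1) at the point $\alpha(1)$. Apply Lemma \ref{baire} at each point $\alpha(s)$ to the transport of $H$ along $\alpha|_{[0,s]}$. By compactness, there are a subdivision $0=s_0<\cdots<s_r=1$ and open sets $O_i\supseteq\alpha([s_{i-1},s_i])$ such that all loops in $O_i$ at $\alpha(s_i)$, transported back along $\alpha$, lie in $H$. A path $\alpha'$ sufficiently near $\alpha$ maps each $[s_{i-1},s_i]$ into $O_i$ and can be joined to $\alpha$ by short paths at the times $s_i$. If $\delta$ is the last of these, running in $O$ from $\alpha(1)$ to $\alpha'(1)$, then $[\alpha']\in H[\alpha\cdot\delta]\subseteq\la\alpha,O\ra$. This proves openness.

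Conversely, any neighborhood of $\alpha$ contains a reparameterization of $\alpha\cdot\delta$ for all sufficiently small paths $\delta$. Thus the sets $\la\alpha,O\ra$ form a basis and $P(U,b)\to T$ is open. It follows that $G$ is the fiber of $T\to U$ over $b$, that every other fiber is homeomorphic to $G$, and that concatenation induces a continuous multiplication on $G$ and a continuous action on $T$. The action is free with orbit space $U$. The open subgroups $G_B$ form a basis at $1$, so $G$ is Hausdorff and totally disconnected by Lemma \ref{good}. Two points of one fiber therefore lie in distinct, hence disjoint, sets $\la\alpha,O\ra$ for small $O$. Thus $T$ is Hausdorff.

The map $q[\beta]=[p\circ\beta]$ is continuous and surjective, and it is open by Lemma \ref{small}. Hence $T$ and $G$ are locally compact and second countable, which proves (1). By Theorem \ref{BMthm}, $T$ is simply connected and $T\to U$ is a Serre fibration with unique path lifting. Since $W\to U$ is a Serre fibration, so is $q$. This proves (2).

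Let $[\alpha]\in T$ and $x=\alpha(1)$, and let $O\subseteq U$ be an arbitrarily small good neighborhood of $x$. By (1), $\pi_1(O,x)$ is locally compact. The kernel of its map to the Hausdorff group $\pi_1(U,x)$ is closed and countable, and so it is discrete by Baire's theorem. Hence $x$ has a connected open neighborhood $O'\subseteq O$ in which every loop at $x$ that contracts in $U$ also contracts in $O$. Lifting these contractions shows that $\la\alpha,O'\ra\to\la\alpha,O\ra$ is trivial on $\pi_1$. This proves (3).

If $G$ is discrete, then $N(U,B)=\pi_1(B,b)$ for small $B$, and (4) follows because $U$ is good.
\end{proof}

\section{Local connectivity in higher dimensions}\label{sechigher}

The goal of this section is the following theorem.

\begin{theorem}\label{LC}
Let $p:E\to X$ be admissible and suppose $X$ is $LC^1$. Then $X$ is $LC^\infty$ and $\dim_\Z X\leq n$. The fibers are equi-$LC^\infty$: given $m$, every neighborhood $V$ of a point of $E$ contains a neighborhood $V'$ such that, for all $x\in X$ and $i\leq m$, every map $S^i\to V'_x$ is null-homotopic in $V_x$. In particular, the fibers are ENRs.
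\end{theorem}

Assume $X$ is $LC^1$ and fix a nested basis $(U_j)$ at $b$. Write $\pi_k$ for the tower $(\pi_k(U_j,b))$, $U_j\la k\ra$ for the $(k-1)$-connected cover of the singular complex of $U_j$, and $\Omega_j$ for the identity component of $\Omega(U_j,b)$. Since $\pi_1$ is null, the maps $U_j\la2\ra\to U_j$ and $\Omega_j\to\Omega(U_j,b)$ induce pro-isomorphisms on homology. For a tower $Q$ of abelian groups, the path fibrations give spectral sequences
\begin{equation}\label{pathss}
E^2_{s,t}=H_s\big(U_j\la2\ra;H_t(\Omega_j;Q_j)\big),\qquad E^\infty_{s,t}=0\ \text{ for }s+t>0.
\end{equation}

\begin{lemma}\label{ML}
For every prime field $\F$ and $k\geq1$, the tower $H_k(U_j;\F)$ is ML.
\end{lemma}

\begin{proof}
Given $U^0$, choose $U^0\supseteq\cdots\supseteq U^k$ using $(*_i)$ for $0<i<k$, and choose $U'\subseteq U^k$ whose loops contract in $U^k$. Given any $B^0\subseteq U'$, choose $B^0\supseteq\cdots\supseteq B^k$ as these conditions provide. Let $\cE^s\to U'$ be the fibration of paths in $U^s$ from $U'$ to $B^s$, projected to their initial points. The class of a point in the fiber of $\cE^k$ is invariant. By Lemma \ref{survive} with $t=0$, the map $H_k(\cE^0)\to H_k(U')$ is onto. The map $\cE^0\to U^0$ is homotopic to a map into $B^0$. Thus the image of $H_k(U')$ in $H_k(U^0)$ lies in the image of $H_k(B^0)$.
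\end{proof}

\begin{lemma}\label{modl}
For every prime $\ell$, the towers $\wt H_i(U_j;\F_\ell)$ and $\wt H_i(\Omega_j;\F_\ell)$ are null for all $i$.
\end{lemma}

\begin{proof}
Call a tower $A$ of abelian groups \emph{$\ell$-invertible} if $A/\ell A$ and the $\ell$-torsion $A[\ell]$ are null. Multiplication by $\ell^r$ is zero on $\wt H_i(K(A_j,m);\F_\ell)$ when $\ell^r>i$ and $m\geq1$. Indeed, write the identity of this connected Hopf algebra as $1+J$ in the convolution algebra. Then multiplication by $\ell^r$ induces $(1+J)^{*\ell^r}=1+J^{*\ell^r}$, and $J^{*\ell^r}$ vanishes below degree $\ell^r$. So if $A$ is $\ell$-invertible, the towers $\wt H_i(K(A_j,m);\F_\ell)$ are null.

We show by induction on $k\geq2$ that $\pi_k$ is $\ell$-invertible. Suppose this holds for $2\leq i<k$. The fibrations
\begin{equation}\label{covers}
K(\pi_i(U_j),i-1)\to U_j\la i+1\ra\to U_j\la i\ra
\end{equation}
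show that $U_j\la k\ra\to U_j$ is a pro-isomorphism on mod $\ell$ homology. By the Hurewicz and universal coefficient theorems, $\pi_k/\ell\pi_k$ and $\pi_k[\ell]$ are quotients of $H_k(U_j\la k\ra;\F_\ell)$ and $H_{k+1}(U_j\la k\ra;\F_\ell)$. Both are ML by Lemma \ref{ML}. Lemma \ref{complete} shows that $\pi_k[\ell]$ is null. Moreover, $\varprojlim\pi_k/\ell\pi_k$ embeds in $\varprojlim^1\ell\pi_k$, which is a quotient of $\varprojlim^1\pi_k=0$. Hence $\pi_k/\ell\pi_k$ is null, completing the induction.

Thus $\wt H_i(U_j;\F_\ell)$ is pro-isomorphic to $\wt H_i(U_j\la i+2\ra;\F_\ell)=0$. In \eqref{pathss} with $Q=\F_\ell$, all columns $s>0$ are now null, which gives the claim for $\Omega_j$.
\end{proof}

\begin{lemma}\label{dimension}
Let $R$ be $\Z$ or $\F_\ell$. Suppose the towers $\wt H_i(U_j;R)$ and $\wt H_i(\Omega_j;R)$ are null for all $i$, at every point of $X$. Then $\dim_RX\leq n$. If $R=\F_\ell$, then $H_i(O;\F_\ell)=0$ for $i>n$ whenever $O$ is open in $X$ or in a fiber.
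\end{lemma}

\begin{proof}
For $x\in U_{j'}\subseteq U_j$, appending a path from $b$ to $x$ identifies $\Omega(U_{j'},b)\to\Omega(U_j,b)$ with $\Pi(U_{j'},\{x\})\to\Pi(U_j,\{x\})$ up to homotopy. By Lemma \ref{interleave}, for each $m$, every neighborhood $V$ of $e$ contains a $V'$ such that $\wt H_i(V'_x;R)\to\wt H_i(V_x;R)$ is zero for all $i\leq m$ and \emph{all} $x$. In particular, singular and sheaf cohomology over $R$ agree on open subsets of the fibers, as they do on open subsets of $X$.

Interposing open sets and using universal coefficients, we obtain compact neighborhoods $V^0\supseteq\cdots\supseteq V^{n+1}$ of $e$ such that each $\wt H^*(V^s_x;R)\to\wt H^*(V^{s+1}_x;R)$ is zero for all $x$ in $A=p(V^{n+1})$. Let $\mathcal P^s$ be the derived direct image of the constant sheaf $R$ under $V^s_A\to A$, and let $\mathcal C^s$ be the cone of $R_A\to\mathcal P^s$. By proper base change, $\mathcal C^s$ has stalk cohomology $\wt H^*(V^s_x;R)$, which lies in degrees $0,\dots,n$. By Lemma \ref{ghost}, $\mathcal C^0\to\mathcal C^{n+1}$ is zero. The connecting morphism $\mathcal C^0\to R_A[1]$ factors through this map, so $R_A$ is a direct summand of $\mathcal P^0$.

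For $O$ open in $A$, the group $H^{n+1}_c(O;R)$ is therefore a summand of $H^{n+1}_c(V^0_O;R)=0$. Since $A$ is a neighborhood of the arbitrary point $b$, we get $\dim_RX\leq n$. The last assertion follows from the agreement of the two cohomology theories.
\end{proof}

Lemma \ref{modl} is not uniform in $\ell$ or in powers of $\ell$. For example, the tower of subgroups $\ell^j\Z_\ell$ of the $\ell$-adic integers is invertible at every prime and satisfies the conclusions of Lemma \ref{complete}. The dimension bounds will exclude such towers. For towers $A,Q$ of abelian groups, write $A\perp Q$ if the towers $(A_j\otimes Q_j)$ and $(\Tor(A_j,Q_j))$ are both null.

\begin{lemma}\label{nonilpotents}
A tower $A$ of torsion abelian groups with $A\perp A$ is null.
\end{lemma}

\begin{proof}
It suffices to show that $gf=0$ for composable bonding maps with $f\otimes f=0$ and $\Tor(g,g)=0$. Let $a$ be in the image of $f$. Then $a\otimes a=0$ in $S\otimes S$ for some finite subgroup $S$ containing $a$. Write $S$ as a direct sum of cyclic groups with generators $s_i$ of orders $N_i$, and write $a=\sum c_is_i$. Then $N_i$ divides $c_i^2$.

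Let $N_i'$ be the order of $g(s_i)$. The projection $\Z/N_i\to\Z/N_i'$ induces a map $\Tor(\Z/N_i,\Z/N_i)\to\Tor(\Z/N_i',\Z/N_i')\cong\Z/N_i'$ whose image is generated by $N_i/N_i'$. Since $\Tor$ preserves injections, this map is zero. Thus $(N_i')^2$ divides $N_i$, so $N_i'$ divides $c_i$, and $g(a)=0$.
\end{proof}

\begin{lemma}\label{torsion}
For every tower $Q$ of torsion abelian groups and every $t>0$, the tower $H_t(\Omega_j;Q_j)$ is null.
\end{lemma}

\begin{proof}
Put $S_s=(H_s(U_j\la2\ra;\Z))$ and $L_t(Q)=(H_t(\Omega_j;Q_j))$. By Lemmas \ref{modl} and \ref{dimension}, the integral homology of open subsets of $X$ and of the fibers is uniquely divisible above degree $n$. Together with Lemma \ref{interleave} for $A=\{b\}$, this gives $S_i\perp Q$ and $L_i(\Z)\perp Q$ for $i>n$ and every torsion tower $Q$. In particular, $L_t(Q)$ is null for $t>n+1$.

Call a torsion tower $Q$ \emph{active} if $L_t(Q)$ is not null for some $t>0$. By the K\"unneth theorem, if $D$ is a tower of nonnegative chain complexes, then $A\otimes^LD$ has null homology exactly when $A\perp H_i(D)$ for all $i$. Moreover, null homology is preserved by tensoring with any further tower. Applying this to $A\otimes^LQ\otimes C_*(\Omega_j)$ and its reduced version gives:
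\begin{itemize}
\item[(a)] if $A\perp Q$, then $A\perp L_t(Q)$ for all $t$;
\item[(b)] if $A$ is torsion and not active, then $A\perp L_t(Q)$ for all $Q$ and all $t>0$.
\end{itemize}

Suppose an active tower exists. For active $Q$, let $s(Q)$ be the largest $s$ with $S_s\not\perp Q$; since $S_0=\Z$, we have $0\leq s(Q)\leq n$. Choose an active $Q$ that minimizes $s=s(Q)$, and let $t>0$ be maximal such that $A=L_t(Q)$ is not null. By (b) and Lemma \ref{nonilpotents}, $A$ is active. By (a), $s(A)\leq s$, and so $s(A)=s$.

In \eqref{pathss}, the rows above $t$ are null. By (a) and universal coefficients, so are the columns beyond $s+1$. Thus, modulo null towers, no differential enters or leaves $E^2_{s,t}$ or $E^2_{s+1,t}$, and both terms must be null. But the first contains $S_s\otimes A$, and the second maps onto $\Tor(S_s,A)$. Hence $S_s\perp A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LC}]
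By Lemma \ref{torsion} and \eqref{pathss} with $Q=\Q/\Z$, the towers $H_k(U_j;\Q/\Z)$ are null for $k>0$. So $H_k(U_j;\Z)$ is pro-isomorphic to $H_k(U_j;\Q)$ and is ML by Lemma \ref{ML}. Suppose $k\geq2$ and $\pi_i$ is null for $i<k$. By \eqref{covers} and the Hurewicz theorem, $\pi_k$ is pro-isomorphic to $H_k(U_j;\Z)$. It is therefore ML, and null by Lemma \ref{complete}. Thus $X$ is $LC^\infty$.

The reduced integral homology towers of $U_j$ and $\Omega_j$ are now null, so Lemma \ref{dimension} gives $\dim_\Z X\leq n$. Finally, given $j$ and $m$, there is a $j'$ such that spheres of dimension at most $m$ in $\Omega(U_{j'},b)$ contract in $\Omega(U_j,b)$. The same then holds for $\Pi(U_{j'},\{x\})\to\Pi(U_j,\{x\})$ for all $x\in U_{j'}$. Lemma \ref{interleave} transfers this to the fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Part (1) follows from Theorem \ref{localgroup} and from Theorem \ref{LC} applied to $q:W\to T$. Under the hypothesis of (2), the exact sequence of $p$ shows that $\pi_1(X)$ is countable. For a good neighborhood $U$ of any point, $N(X,U)$ is countable, and hence so is $\pi_1(U)$. A countable locally compact group is discrete. Thus $X$ is $LC^1$ by Theorem \ref{localgroup}(4), and Theorem \ref{LC} applies.
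\end{proof}

\section{Comparison to a product}\label{secproduct}

In this section, $p:E\to X$ is admissible and $X$ is $LC^1$. Since $F=p^{-1}(b)$ is an ENR, there is a retraction $r$ of a neighborhood of $F$ onto $F$. Let $V$ be a compact neighborhood of $e$ in the domain of $r$, and let $C$ be a connected open neighborhood of $e$ in $F$ with $\overline C\subseteq\operatorname{int}V$. For small $U_0$, compactness shows that $W_0=V\cap p^{-1}(U_0)\cap r^{-1}(C)$ lies in $\operatorname{int}V$. Then $W_0$ is open in $E$ and
\[
\Phi=(p,r):W_0\to U_0\times C
\]
is a proper map with $\Phi^{-1}(b,e)=\{e\}$.

For a compact pair $(Z,Z')$ in $U_0\times C$ and a locally constant sheaf $\cL$ on $Z$, let $D^*(Z,Z';\cL)$ be the relative cohomology of $\Phi$. Thus there is an exact sequence
\[
\cdots\to D^i(Z,Z';\cL)\to H^i(Z,Z';\cL)\xrightarrow{\Phi^*}H^i(\Phi^{-1}Z,\Phi^{-1}Z';\Phi^*\cL)\to\cdots.
\]
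Let $Z^\epsilon$ be the set of $(x,c')\in X\times F$ such that $d(c,c')\leq\epsilon$ for some $(x,c)\in Z$.

\begin{lemma}\label{product}
For every compact $C_0\subseteq C$ and every sufficiently small $\epsilon>0$, there is a $U\subseteq U_0$ such that
\[
D^*(Z^\epsilon,(Z')^\epsilon;\cL)\to D^*(Z,Z';\cL)
\]
is zero for all compact pairs $(Z,Z')$ in $U\times C_0$ and all locally constant sheaves $\cL$ on $Z^\epsilon$.
\end{lemma}

\begin{proof}
First suppose that $Z\subseteq\{x\}\times C_0$, and regard $Z$ as a subset of $C_0$. Below, ``close'' means within a distance that tends to $0$ as $x\to b$, uniformly in $Z$. Let $\Lambda$ be the mapping cylinder of $r:\Phi^{-1}Z\to Z$, with projection $\kappa:\Lambda\to Z$. The paths $\gamma_{z,r(z)}$ define a map $\Lambda\to E$ that is close to $\kappa$ and is the inclusion on $\Phi^{-1}Z$. Since $p$ is open, every point of its image $L$ is close to $p^{-1}(x)$.

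There is a map $L\to p^{-1}(x)$ that fixes $L\cap p^{-1}(x)$ and is close to the inclusion. This is the usual Kuratowski--Dugundji construction \cite[Chapter V]{Hu}: map $L\setminus p^{-1}(x)$ to the at most $n$-dimensional nerve of a fine canonical cover, send the vertices to nearest points of $p^{-1}(x)$, and extend over skeleta. The estimates are uniform in $x$ because the fibers are equi-$LC^\infty$ and $V$ is compact.

By composition, we obtain $\rho:\Lambda\to(W_0)_x$, close to $\kappa$ and equal to the inclusion on $\Phi^{-1}Z$. Since $C$ is an ENR, $r\rho$ is homotopic to $\kappa$ rel $\Phi^{-1}Z$ by a homotopy with tracks of diameter less than $\epsilon$, once $x$ is near $b$. Now the restriction map on $D^*$ is induced by the commutative square
\[
\xymatrix{
\Phi^{-1}Z\ar[r]\ar[d]&\Phi^{-1}Z^\epsilon\ar[d]^-{r}\\
\Lambda\ar[r]_-{\kappa}&Z^\epsilon.
}
\]
Our homotopy deforms it through commutative squares to one that has the diagonal $\rho$. The deformation carries the cylinder over $Z'$ into $(Z')^\epsilon$. A square with a diagonal factors through an identity map and so induces zero on relative cohomology.

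In general, $D^*(Z,Z';\cL)$ is the hypercohomology of a complex of sheaves on $X$, namely the shifted cone of $\Phi^*$ on derived direct images. By proper base change, its stalk cohomology at $x$ is $D^*$ of the slice over $x$, which lies in degrees $0,\dots,n+1$. Apply the first case to $n+2$ successive thickenings by $\epsilon/(n+2)$, with $C_0$ replaced by its closed $\epsilon$-neighborhood, and use Lemma \ref{ghost}.
\end{proof}

\begin{proposition}\label{homologymanifold}
The map $\Phi$ induces an isomorphism from the local homology at $e$ to the local homology at $(b,e)$. If $E$ is an $n$-manifold, there is a $k$ such that every fiber is a homology $k$-manifold and $X$ is a homology $(n-k)$-manifold.
\end{proposition}

\begin{proof}
Write $D_c^*$ for the compactly supported version of $D^*$, with coefficients in a prime field. Let $C'$ be an open neighborhood of $e$ with compact closure in $C$, and let $C_0\subseteq C$ be a compact neighborhood of $\overline{C'}$. Let $A$ be either a small open neighborhood of $b$ or a single point near $b$. Apply Lemma \ref{product} to $Z=\overline A\times C_0$ and $Z'=Z\setminus(A\times C')$. We obtain an open neighborhood $C''\subseteq C'$ of $e$, independent of $A$, such that
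\begin{equation}\label{compactzero}
D^*_c(A\times C'')\to D^*_c(A\times C')\quad\text{is zero}.
\end{equation}
Thus $\Phi^*$ is a pro-isomorphism on the compactly supported cohomology of neighborhood bases at $(b,e)$ and $e$. Local cohomology is computed from these towers by the Milnor sequence, so $\Phi^*$ is an isomorphism on local cohomology over every prime field. All the spaces are $LC^\infty$, and the first claim follows.

Suppose $E$ is an $n$-manifold. The chain complex $C_*(X,X\setminus b)\otimes C_*(F,F\setminus e)$ is then equivalent to $\Z$ in degree $n$. An invertible complex of abelian groups is equivalent to a shift of $\Z$. So the two factors have homology $\Z$, concentrated in degrees $n-k(b)$ and $k(b)$ respectively. The first factor does not involve $e$, so $F$ is a homology $k(b)$-manifold.

It remains to see that $k(x)=k(b)$ for $x$ near $b$. Use coefficients $\F_2$. On a homology $k$-manifold, $H^i_c$ vanishes on open sets for $i>k$, and every inclusion of nonempty open sets is nonzero on $H^k_c$. By \eqref{compactzero} for $A=\{x\}$, the kernel and cokernel of $\Phi^*$ on $H^*_c(\{x\}\times C'')$ die on passing to $C'$. The statement about the kernel excludes $k(x)<k(b)$. The statement about the cokernel excludes $k(x)>k(b)$, since $\Phi^{-1}(\{x\}\times C'')$ is nonempty for $x$ near $b$.
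\end{proof}

\section{A signature obstruction}\label{secsignature}

\begin{definition}
A \emph{duality space of dimension $m$} is a connected, locally compact, separable metrizable space $Y$ with a linear map $\int:H^m_c(Y;\R)\to\R$ such that the following hold for every open $O\subseteq Y$, every finite rank real local system $\cL$ on $O$, and every $i\in\Z$.
\begin{itemize}
\item[(D)] Cup product and $\int$ give an isomorphism $H^i(O;\cL^*)\to H^{m-i}_c(O;\cL)^*$.
\item[(F)] If $O'$ is open with compact closure in $O$, then $H^i_c(O';\cL)\to H^i_c(O;\cL)$ has finite rank.
\end{itemize}
\end{definition}

A connected oriented homology manifold is a duality space; here (F) is Wilder's finiteness theorem \cite[II.17]{Bredon}.

Let $Y^+$ be the one-point compactification, based at $\infty$, and let $S^m=(\R^m)^+$ have orientation class $\iota$. The \emph{degree} of a based map $f:Y^+\to S^m$ is $\deg f=\int f^*\iota$. Let $\kappa_N$ denote a based self-map of $S^m$ of degree $N$.

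\begin{lemma}\label{spheres}
Let $Y$ be a duality space of dimension $m\geq1$.
\begin{enumerate}
\item For every nonempty open $O\subseteq Y$, there is a map $Y^+\to S^m$ of positive degree that equals $\infty$ outside $O$.
\item If $m$ is odd and $f,f'$ have positive degrees, then $\kappa_Nf$ and $\kappa_{N'}f'$ are based homotopic for some $N,N'>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The telescope of the maps $\kappa_2,\kappa_3,\dots$ is the rationalization of $S^m$. By Serre's computation \cite{Serre53}, it is $K(\Q,m)$ for odd $m$, and it is the homotopy fiber of the squaring map $K(\Q,m)\to K(\Q,2m)$ for even $m$. Maps and homotopies from a compact space lie in a finite stage of the telescope. By (D), $\int$ is nonzero on $H^m_c(O;\Q)$, $H^{2m}_c(O;\Q)=0$, and $H^m_c(Y;\Q)\cong\Q$. The first two facts, applied to $O^+$, give (1). The third gives (2).
\end{proof}

Now let $m=2h+1\geq3$. Let $O\subseteq Y$ be open, let $g:O\to J$ be a proper map to an open interval, and let $\cL$ be a local system on $O$ with a nondegenerate $(-1)^h$-symmetric form. With $\theta$ the positive generator of $H^1_c(J)$, the formula
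\[
\beta(u,v)=\int g^*\theta\cup u\cup v
\]
defines a symmetric form on $H^h(O;\cL)$. The map $\Theta(u)=g^*\theta\cup u$ has finite rank by (F). So $\beta$ has a signature $\sigma(O,g,\cL)$. The next lemma is Novikov's codimension one argument \cite{Novikov}.

\begin{lemma}\label{novikov}
The signature $\sigma(O,g,\cL)$ is unchanged if $J$ is replaced by a nonempty open subinterval $J'$ and $O$ by $O'=g^{-1}(J')$.
\end{lemma}

\begin{proof}
We may move one endpoint at a time, and by symmetry assume that $J$ and $J'$ have the same left endpoint. Fix $t\in J'$ and put $S=g^{-1}(t)$, $O_-=\{g\leq t\}\subseteq O'$, and $O_+=\{g\geq t\}$. Consider the Mayer--Vietoris sequences
\[
H^i_c(O_-)\oplus H^i_c(O_+)\to H^i(S)\xrightarrow{\partial}H^{i+1}_c(O)
\]
with coefficients in $\R$ or $\cL$. The forms for both $O$ and $O'$ are pulled back from the form $\beta_S(u,v)=\int\partial(u\cup v)$ on $H^h(S;\cL)$.

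Suppose $u\in H^h(O';\cL)$ is orthogonal to the image of $H^h(O;\cL)$. Then $\int\partial(u|_S)\cup v=0$ for all $v\in H^h(O;\cL)$, so $\partial(u|_S)=0$ by (D). Hence $u=u_-+u_+$ on $S$, where $u_\pm\in H^h_c(O_\pm;\cL)$. Each of $u_+\cup u_+$, $u_-\cup u_-$, and $u_-\cup u$ is a compactly supported class on $O_+$ or $O_-$, and so is killed by $\partial$. Therefore
\[
\beta_S(u,u)=\beta_S(u_+,u_+)+2\beta_S(u_-,u)-\beta_S(u_-,u_-)=0.
\]
In the nondegenerate quotient of $H^h(O';\cL)$, the image $A$ of $H^h(O;\cL)$ thus has totally isotropic orthogonal complement. The signature of the whole space is the sum of the signatures of $A$ and $A^\perp$, which proves the lemma.
\end{proof}

There is a closed oriented surface with a flat real symplectic bundle whose twisted intersection form on $H^1$ has nonzero signature \cite{Atiyah,Meyer}. Following \cite{Gromov}, let $\Sigma$ be the product of $h$ copies of this surface, and let $\cL$ be the external tensor product of the bundles. By the K\"unneth theorem, the form on $H^h(\Sigma;\cL)$ has signature $\sigma_0\neq0$. The product of an oriented surface with $\R$ embeds in $\R^3$, so by induction $\Sigma\times\R$ embeds as an open subset of $\R^m$. Fix an orientation-preserving embedding. For a based map $f:Y^+\to S^m$, define
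\[
\sigma(f)=\sigma\big(f^{-1}(\Sigma\times\R),\ \mathrm{pr}_2f,\ (\mathrm{pr}_1f)^*\cL\big).
\]

\begin{proposition}\label{index}
There is a number $c(Y)$ such that $\sigma(f)=c(Y)\deg f$ for all $f:Y^+\to S^m$ of positive degree. Moreover, $c(\R^m)=\sigma_0$.
\end{proposition}

\begin{proof}
We first show that $\sigma(f')=\sigma(f)$ when $f'$ is uniformly close to $f$. Put $O=f^{-1}(\Sigma\times\R)$ and $g=\mathrm{pr}_2f$. Using a cutoff function, define $g':O\to\R$ with $|g'-g|<1$ so that $g'=\mathrm{pr}_2f'$ where $|g|\leq2$ and $g'=g$ where $|g|\geq3$. The maps $g$ and $g'$ are properly homotopic, so they define the same form. For $f'$ close to $f$, we have $(g')^{-1}(-1,1)=(f')^{-1}(\Sigma\times(-1,1))$. On this set, $\mathrm{pr}_1f$ and $\mathrm{pr}_1f'$ are homotopic and pull $\cL$ back to isometric local systems. Two applications of Lemma \ref{novikov} give $\sigma(f)=\sigma(f')$. Thus $\sigma$ is a based homotopy invariant.

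We may take $\kappa_N$ to map each of $N$ disjoint open balls onto $\R^m$ by an orientation-preserving homeomorphism, and everything else to $\infty$. The form of $\kappa_Nf$ is then the orthogonal sum of the forms of $N$ maps homotopic to $f$. Hence $\sigma(\kappa_Nf)=N\sigma(f)$, and the first claim follows from Lemma \ref{spheres}. For the second, take $f$ to be the identity.
\end{proof}

The next argument follows the strategy of \cite{OpenAI}, with $\sigma$ as the invariant.

\begin{proposition}\label{vanish}
If an infinite profinite group $K$ acts freely and continuously on a duality space $Y$ of odd dimension $m\geq3$, then $c(Y)=0$.
\end{proposition}

\begin{proof}
Let $K'\leq K$ be open. The orbit map $\pi:Y\to Y/K'$ is proper with totally disconnected fibers. For a local system $\cL$ on an open set $O\subseteq Y/K'$, the ordinary and compactly supported cohomology of $\pi^{-1}(O)$ with coefficients $\pi^*\cL$ is therefore that of $O$ with coefficients $\cL\otimes\pi_*\R$. The sheaf $\pi_*\R$ is the direct limit of the direct images from the intermediate finite covers. So every compactly supported class comes from a finite cover and is fixed by an open subgroup. In particular, after shrinking $K$, we may assume that it acts trivially on $H^m_c(Y;\R)\cong\R$.

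Averaging over $K'$ splits $\pi_*\R$ as $\R\oplus\mathcal N$. By invariance, $\int$ vanishes on $H^m_c(Y/K';\mathcal N)$. Since $\R\cdot\mathcal N\subseteq\mathcal N$, the pairing in (D) is block diagonal for this splitting. Hence $Y/K'$, with the functional $\int\circ\,\pi^*$, inherits (D) and (F). With these functionals, pulling back along orbit maps preserves degrees.

Suppose $K'$ is normal of index $N$. By Lemma \ref{spheres}, there is a map $f:(Y/K)^+\to S^m$ of positive degree that equals $\infty$ outside an open set evenly covered by $Y/K'\to Y/K$. The form of its pullback is the orthogonal sum of $N$ positive multiples of the form of $f$. Thus
\begin{equation}\label{multiplicative}
c(Y/K')=[K:K']\,c(Y/K).
\end{equation}

Now fix one map $f:(Y/K)^+\to S^m$ of positive degree, and consider the form of its pullback to $Y$. The image of $\Theta$ is finite dimensional, so it is fixed pointwise by every sufficiently small open subgroup $K'$. Averaging over $K'$ commutes with $\Theta$, so each class differs from its average by an element of the radical. The forms on $Y$ and $Y/K'$ therefore have the same signature, and $c(Y/K')=c(Y)$ for all small $K'$. The indices in \eqref{multiplicative} are unbounded, so $c(Y)=0$.
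\end{proof}

On the other hand, a fibration of a manifold forces this invariant to be nonzero.

\begin{proposition}\label{nonvanish}
Let $p:E\to X$ be admissible, where $E$ is a manifold of odd dimension $m$ and $X$ is simply connected and $LC^1$. Suppose the fiber dimension $k$ in Proposition \ref{homologymanifold} satisfies $0<k<m$. Then $c(X\times C)\neq0$ for some connected, orientable open subset $C$ of a fiber.
\end{proposition}

\begin{proof}
Construct $\Phi:W_0\to U_0\times C$ as in Section \ref{secproduct}, with $C$ orientable and $W_0$ inside a coordinate chart $\R^m$. The homology manifold $X$ is orientable because it is simply connected. Thus $Y=X\times C$, with the product orientation, is a duality space.

By Lemma \ref{spheres}, there is a map $f_2:C^+\to S^k$ of positive degree that equals $\infty$ outside a compact set $C_0$. By uniform continuity, every sufficiently small $\epsilon>0$ has the following property: if $v\in\R^{m-k}$, $(v,f_2(c))\in\Sigma\times[-1,1]$, and $d(c,c')\leq\epsilon$, then $(v,f_2(c'))\in\Sigma\times\R$. Let $U$ be given by Lemma \ref{product} for $C_0$ and such an $\epsilon$. Choose $f_1:X^+\to S^{m-k}$ of positive degree that equals $\infty$ outside $U$. Then $f=f_1\wedge f_2:Y^+\to S^m$ has positive degree. Put
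\[
O=f^{-1}(\Sigma\times\R),\qquad Z=f^{-1}(\Sigma\times[-1,1]),\qquad O'=f^{-1}(\Sigma\times(-1,1)).
\]
Then $Z$ is compact and $Z^\epsilon\subseteq O\subseteq U\times C_0$.

The proper map $\Phi$ has the single preimage $e$ over $(b,e)$ and is an isomorphism on local homology there. So we can orient the chart in such a way that $\int\Phi^*w=\int w$ for all $w\in H^m_c(U\times C;\R)\cong\R$. Extending $f\Phi$ by $\infty$ gives a map $(\R^m)^+\to S^m$ of positive degree, and $\sigma(f\Phi)\neq0$ by Proposition \ref{index}. It suffices to show that $\sigma(f\Phi)=\sigma(f)$.

All coefficients below are pullbacks of $\cL$. The map $\Phi^*:H^h(O)\to H^h(\Phi^{-1}O)$ preserves the forms. By (D), every class in $H^h(\Phi^{-1}O)$ can be written as $\Phi^*u_0+u_1$, where $u_1$ pairs trivially with $\Phi^*H^{h+1}_c(O)$. By Lemma \ref{product}, the restriction of $u_1$ to $\Phi^{-1}Z$ is $\Phi^*v$ for some $v\in H^h(Z)$. Then $v$ pairs trivially with $H^{h+1}_c(O')$, so it vanishes on $O'$ by (D). Hence $u_1$ vanishes on $\Phi^{-1}O'$. Since $\theta$ can be supported in $(-1,1)$, the class $u_1$ lies in the radical. The two signatures are therefore equal.
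\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Give $X$ the quotient topology, so that $p$ is admissible by Lemma \ref{open}. By Theorem \ref{LC} and Proposition \ref{homologymanifold}, it suffices to show that $X$ is $LC^1$. Let $U$ be a good neighborhood of a point, and let $G$ and $q:W\to T$ be as in Theorem \ref{localgroup}. We must show that $G$ is discrete.

Suppose it is not. By van Dantzig's theorem, $G$ contains an infinite profinite subgroup $K$. Choose $a\in\{1,2\}$ so that $n+a$ is odd. The composite $W\times\R^a\to W\to T$ is an admissible map from a manifold onto a simply connected $LC^1$ space. Its base and fibers contain arcs, so they are homology manifolds of positive dimension. By Proposition \ref{nonvanish}, $c(T\times C)\neq0$ for some $C$. But $K$ acts freely on $T\times C$ through the first factor, which contradicts Proposition \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covering}]
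Every map with the path-covering property is a Serre fibration: this is equivalent to a positive answer to Dydak's problem by \cite[Theorem 4.9]{BM}, and that answer is given in \cite{BCFK}. By Theorem \ref{main}, the base is metrizable and $LC^1$. By \cite[Corollary 1.3]{BCFK}, a map with the path-covering property from a locally path-connected space to a first countable, locally path-connected, semilocally simply connected space is a covering projection.
\end{proof}

We record two further consequences. The second extends a theorem of Borel and Serre \cite{BS} from fiber bundles to Serre fibrations.

\begin{corollary}\label{hurewicz}
Let $p:M\to X$ be a Serre fibration from a closed connected manifold onto a Hausdorff space of finite covering dimension. Then $X$ is an ENR and $p$ is a Hurewicz fibration.
\end{corollary}

\begin{proof}
The space $X$ is finite dimensional and $LC^\infty$, so it is an ENR. By Lemma \ref{open} and Theorem \ref{LC}, $p$ is open with equi-$LC^\infty$ fibers. Ungar \cite[Theorem 1]{Ungar} proved that an open perfect map $E\to X$ with equi-$LC^N$ fibers, from a complete metric space onto a locally equiconnected space, is a Hurewicz fibration if $\dim(E\times X)\leq N$.
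\end{proof}

\begin{corollary}
A Serre fibration from $\R^n$ onto a Hausdorff space that has one compact fiber is injective.
\end{corollary}

\begin{proof}
Give the base $X$ the quotient topology. The compact fiber is an ENR and has finitely many components, so $\pi_1(X)$ is finite. The lift $\R^n\to\wt X$ to the universal covering space is admissible with connected fibers, one of which is a compact homology $k$-manifold. By Lemma \ref{dimension}, there is a largest $s$ with $H_s(\wt X;\F_2)\neq0$. The term $E^2_{s,k}$ of the mod $2$ Serre spectral sequence is nonzero and survives, so $k=0$. Thus $\R^n\to\wt X$ is a homeomorphism. No nontrivial finite group acts freely on $\R^n$, so $\wt X=X$.
\end{proof}

\section{Diagrammatic Summary}\label{secdiagram}

In the diagram below, $p:E\to X$ is a quotient map from a connected ENR onto a Hausdorff space. A hypothesis that is needed for only one arrow is written beside that arrow, and ``t.d.l.c.'' stands for totally disconnected and locally compact.

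{\small
\[
\xymatrix@C=7pc@R=3.2pc{
\txt{path-covering\\property}\ar@{=>}[r]^-{\text{\cite{BM,BCFK}}}\ar@{=>}[d]_-{\txt{$E$ a manifold\\Thm. \ref{covering}}}
&\txt{Serre fibration}\ar@{=>}[d]^-{\txt{Thm. \ref{localgroup}}}\\
\txt{covering\\projection}
&\txt{$\pi_1(U)$ is t.d.l.c.\\for small $U$}\ar@{=>}[d]^-{\txt{$E$ a manifold, or\\$\pi_1(X)$ countable}}\\
&\txt{$X$ is $LC^1$}\ar@{=>}[d]^-{\txt{Thm. \ref{LC}}}\\
\txt{base and fibers are\\homology manifolds}
&\txt{$X$ is $LC^\infty$ and\\the fibers are ENRs}\ar@{=>}[l]^-{\txt{$E$ a manifold\\Prop. \ref{homologymanifold}}}
}
\]
}

The base in Theorem \ref{main} has finite cohomological dimension, and it is an ENR exactly when its covering dimension is finite. Our methods do not decide whether this always happens.

\begin{problem}
Is there a Serre fibration from a closed manifold onto a Hausdorff space of infinite covering dimension?
\end{problem}

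\end{document}
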